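\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{assume}{Assumption}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\G{\mathcal{G}}
\newcommand\M{\mathcal{M}}
\newcommand{\ft}{\mathcal{F}}
\newcommand{\les}{\lesssim}
\newcommand{\ges}{\gtrsim}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title[Quasiradial Fourier multipliers]{A short proof of the endpoint bounds for quasiradial Fourier multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of J.~Kim's characterization of the quasiradial Fourier multipliers which map $L^p(\R^d)$ to $L^{p,q}(\R^d)$, for $d\geq4$ and $1<p<\frac{2(d-1)}{d+1}$, and of its companion for maximal operators. The radial case is due to Heo, Nazarov and Seeger. The main point is that the level sets of a normalized wave with bounded initial data automatically satisfy a density condition, so that no density decomposition is needed.
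\end{abstract}
\maketitle

\section{Introduction}
Let $a$ be a smooth positive function on $\R^d\setminus\{0\}$, homogeneous of degree one. To a bounded measurable function $m$ on $(0,\infty)$ we attach the operators
$$\widehat{T_mf}(\xi)=m(a(\xi))\widehat f(\xi),\qquad M_mf=\sup_{\tau>0}|T_{m(\cdot/\tau)}f|.$$
The problem is to read off their $L^p$ mapping properties from $m$.

For $a(\xi)=|\xi|$ and radial $f$, a necessary and sufficient condition for the boundedness of $T_m$ was found by Garrig\'os and Seeger \cite{GS}. Heo, Nazarov and Seeger \cite{HNS,HNS1} removed the restriction on $f$ for $d\geq 4$ and $1<p<\frac{2(d-1)}{d+1}$. Cladek \cite{Cl} later enlarged this range for compactly supported radial multipliers in $\R^4$. Kim \cite{Kim} extended the theorem of \cite{HNS,HNS1} to general $a$ under the following hypothesis, which is in force from now on.

\begin{assume}
The Gaussian curvature of $\Sigma=\{\xi:a(\xi)=1\}$ does not vanish at any point.
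\end{assume}

To state his results, put
$$\beta=\frac{d-1}{2},\qquad w(t)=(1+|t|)^{\beta},\qquad d\nu(t)=w(t)^2dt,$$
and for a function $\kappa$ on $\R$ write
$$\|\kappa\|_*=\|\kappa/w\|_{L^{p,q}(\nu)}.$$
Here $L^{p,q}$ is the Lorentz space. Fix any $\phi\in C_c^\infty(0,\infty)$ which is not identically zero.

\begin{thm}[\cite{Kim}]\label{thm:main}
If $d\geq4$, $1<p<\frac{2(d-1)}{d+1}$ and $p\leq q\leq\infty$, then
$$\|T_m\|_{L^p\to L^{p,q}}\simeq\sup_{\tau>0}\big\|\ft[m(\tau\cdot)\phi]\big\|_*.$$
\end{thm}

\begin{thm}[\cite{Kim}]\label{thm:max}
For the same $d,p,q$, and for $m$ supported in a fixed compact subset of $(0,\infty)$,
$$\|M_m\|_{L^{p',q'}\to L^{p'}}\simeq\|T_m\|_{L^p\to L^{p,q}}\simeq\|\widehat m\|_*.$$
\end{thm}

Our purpose is to give a simpler proof of both theorems. The arguments in \cite{HNS,Kim} take place at the exponent $p<2$. A superposition of waves is discretized, and its index set in space-time is split according to density, measured by the number of points in a cube divided by the side length. The sparse part obeys an $L^2$ estimate, and the dense part is essentially supported on a small set. The dyadic frequencies are then assembled by an atomic decomposition, which enters \cite{Kim} through \cite[Theorem 4.2]{LRS}. Density decompositions are also used in the more recent work \cite{De}.

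We work at the dual exponent. There the set to be measured is the set $E$ where a normalized wave with bounded data exceeds a level $\alpha$, and it does not have to be decomposed. Let $u$ be the largest density of $E$. On a cube, the wave depends essentially on the data in an annulus. So the $L^2$ estimate, applied to the part of $E$ in a cube, gives
$$\alpha u\les u^{\frac12+\frac1{d-1}}.$$
For $d\geq4$ this is a bound for $u$. The same $L^2$ estimate, applied to all of $E$, then bounds the measure of $E$. We have not seen this self-improving step in the literature. It replaces the discretization, the density decomposition and the exceptional set. We also shorten the $L^2$ estimate: one computation treats comparable and incomparable times together, without the logarithmic loss in \cite{HNS,Kim}.

The other ideas are borrowed. The notion of density, the $L^2$ estimate with its exponent, and the gain for the long range part of a kernel come from \cite{HNS}. The use of half-wave operators for this problem is from \cite{Kim}, where it is attributed to Seeger, and the kernel bound is from \cite{HY}. Weighted $L^2$ estimates for waves under ball conditions go back at least to Ruiz and Vega \cite{RV}. We combine frequencies with the sharp maximal function, in the manner of Seeger \cite{Se} and Pramanik, Rogers and Seeger \cite{PRS}. The lower bounds are due to Lee and Seeger \cite{LS}. None of these results is assumed below. Apart from elementary facts, we use only the stationary phase formula \eqref{eqn:stationary}, the Hardy--Littlewood maximal theorem, and the two classical theorems stated at the end of this section.

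\subsection*{Structure of the paper}
Section \ref{sec:model} contains the level set estimate, except for the $L^2$ lemma, which is proved in Section \ref{sec:L2}. In Section \ref{sec:max} we pass to Lorentz spaces, prove the lower bounds and obtain Theorem \ref{thm:max}. Section \ref{sec:main} completes the proof of Theorem \ref{thm:main}.

\subsection*{Notation}
Constants in $\les$ and $\simeq$ may depend on $a$, $d$, the exponents and the fixed cutoff functions. We write $\widehat f(\xi)=\ft f(\xi)=\int e^{-ix\cdot\xi}f(x)dx$, $|E|$ for Lebesgue measure, and $\M$ for the Hardy--Littlewood maximal operator. Throughout, $d\geq4$ and
$$s=p',\qquad r=q',\qquad s_0=\frac{2(d-1)}{d-3}.$$
Thus $\frac1{s_0}=\frac12-\frac1{d-1}$, and the hypotheses on $p,q$ say that $s_0<s<\infty$ and $1\leq r\leq s$.

The two theorems we quote are the following.

\emph{Real interpolation} (see \cite[\S1.4]{Gr} or \cite[\S5.3]{BL}). Let $1\leq p_0<p_1<\infty$ and $1\leq q_1\leq\infty$. If a sublinear operator maps $L^{p_0,1}$ to $L^{p_0,\infty}$ with norm $C_0$ and $L^\infty$ to $L^\infty$ with norm $C_1$, then it maps $L^{p_1,q_1}$ to $L^{p_1,q_1}$ with norm $\les C_0^{p_0/p_1}C_1^{1-p_0/p_1}$.

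\emph{The Fefferman--Stein inequality} \cite[Theorem 5]{FS}. If $F\in L^2(\R^d)$ and $2<s<\infty$, then $\|F\|_s\les\|F^\#\|_s$, where
$$F^\#(x)=\sup_{L\in\Z}\ \inf_{c\in\mathbb C}\ \frac1{|B(x,2^L)|}\int_{B(x,2^L)}|F-c|.$$

\section{A model inequality}\label{sec:model}
Fix a function $\eta\in C_c^\infty(0,\infty)$, possibly complex valued. Let $U_t$ be the operator with multiplier $e^{ita(\xi)}\eta(a(\xi))$, and let $K_t$ be its convolution kernel. The operators $U_t$ are uniformly bounded on $L^2$. On $\R^{1+d}$ define
$$Ag(t,x)=w(t)^{-1}U_tg(x),\qquad d\mu=d\nu(t)\,dx.$$

\begin{prop}\label{prop:level}
If $g\in L^2$, $\|g\|_\infty\leq1$ and $\alpha>0$, then
$$\mu\{|Ag|>\alpha\}\les\alpha^{-s_0}\|g\|_2^2.$$
\end{prop}

\subsection{Preliminary estimates}
Let $\psi(x)=\max_{\xi\in\Sigma}(-x\cdot\xi)$. This function is Lipschitz, homogeneous of degree one, and comparable to $|x|$. Put
$$\Gamma=\{\psi=1\},\qquad\Delta(t,x)=\dist(x,t\Gamma).$$
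Then $\Delta$ is Lipschitz on $\R^{1+d}$, $\Delta(-t,-x)=\Delta(t,x)$, and $\Delta(t,x)\simeq|t-\psi(x)|$ for $t\geq0$. Using $\psi(x)$ as a radial variable, we get
\begin{equation}\label{eqn:volume}
\int_{\R^d}\Big(1+\frac{\Delta(t,x)}{\delta}\Big)^{-d-1}dx\les\delta(\delta+|t|)^{d-1},\qquad\delta>0.
\end{equation}

Write $\xi=\rho\xi'$ with $\xi'\in\Sigma$. Then $d\xi=\rho^{d-1}d\rho\,d\sigma(\xi')$ for a smooth positive measure $\sigma$ on $\Sigma$. By the curvature assumption and stationary phase \cite[\S1.2]{So},
\begin{equation}\label{eqn:stationary}
\int_\Sigma e^{ix\cdot\xi'}d\sigma(\xi')=e^{-i\psi(x)}b_+(x)+e^{i\psi(-x)}b_-(x),
\end{equation}
where $|(x\cdot\nabla)^jb_\pm(x)|\les_j(1+|x|)^{-\beta}$ for all $j\geq0$. (Near $x=0$ one can take $b_-=0$.) Hence $K_t(x)$ is a constant multiple of
$$\int_0^\infty\big[e^{i\rho(t-\psi(x))}b_+(\rho x)+e^{i\rho(t+\psi(-x))}b_-(\rho x)\big]\eta(\rho)\rho^{d-1}d\rho.$$
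Both $|t-\psi(x)|$ and $|t+\psi(-x)|$ are $\ges\Delta(t,x)$. We integrate by parts in $\rho$ and use $1+|t|\les(1+|x|)(1+\Delta(t,x))$. This gives, for every $N$,
\begin{equation}\label{eqn:kernel}
|K_t(x)|\les_Nw(t)^{-1}(1+\Delta(t,x))^{-N}.
\end{equation}
By \eqref{eqn:volume} it follows that $\|K_t\|_1\les w(t)$, so
\begin{equation}\label{eqn:infty}
\|Ag\|_\infty\les\|g\|_\infty.
\end{equation}

The next lemma is a form of Huygens' principle.

\begin{lem}\label{lem:local}
Let $z_0=(t_0,x_0)$, $1\leq\delta\leq1+|t_0|$ and $\|g\|_\infty\leq1$. There is a function $g_0$ such that $\|g_0\|_2^2\les\delta w(t_0)^2$ and
$$|Ag(z)-Ag_0(z)|\les\delta^{-d}\qquad\text{for }|z-z_0|\leq d\delta.$$
\end{lem}

\begin{proof}
Let $\Omega=\{y:\Delta(t_0,x_0-y)\leq C\delta\}$ and $g_0=g\chi_\Omega$. By \eqref{eqn:volume}, $|\Omega|\les\delta w(t_0)^2$. If $C$ is large enough, then $\Delta(t,x-y)\geq\delta$ whenever $y\notin\Omega$ and $|(t,x)-z_0|\leq d\delta$. For such $(t,x)$, \eqref{eqn:kernel} with $N=2d+1$ and \eqref{eqn:volume} give
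\[
|A(g-g_0)(t,x)|\les\delta^{-d}w(t)^{-2}\int(1+\Delta(t,x-y))^{-d-1}dy\les\delta^{-d}.\qedhere
\]
\end{proof}

\subsection{The density of a level set}
Call a cube
$$Q=[t_0,t_0+\delta]\times(x_0+[0,\delta]^d)$$
\emph{admissible} if $1\leq\delta\leq t_0$, and write $l(Q)=\delta$. For a bounded measurable set $E\subset[0,\infty)\times\R^d$ define
$$u(E)=\max\Big\{1,\ \sup_{Q\text{ admissible}}\frac{|E\cap Q|}{l(Q)}\Big\}.$$
This number is finite, and it does not increase when $E$ is replaced by a subset. The following $L^2$ estimate is proved in Section \ref{sec:L2}.

\begin{lem}\label{lem:L2}
For every such set $E$ and every $h\in L^2$,
$$\int_E|Ah|\,d\mu\les u(E)^{\frac1{d-1}}\mu(E)^{1/2}\|h\|_2.$$
\end{lem}

\begin{proof}[Proof of Proposition \ref{prop:level}]
By \eqref{eqn:infty} we may assume that $\alpha\les1$. Replacing $g$ by $\overline{g(-\cdot)}$ and $\eta$ by $\overline\eta$ turns $Ag(t,x)$ into $\overline{Ag(-t,-x)}$, so it suffices to consider $t\geq0$. Let $E$ be any bounded measurable subset of $\{t\geq0,\ |Ag|>\alpha\}$, and let $u=u(E)$.

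Let $Q$ be an admissible cube with corner $z_0=(t_0,x_0)$ and side length $\delta$, and take $g_0$ from Lemma \ref{lem:local}. On $Q$ we have $w\simeq w_0:=w(t_0)$, and so $\mu(E\cap Q)\les w_0^2u\delta$. Applying Lemma \ref{lem:L2} to $E\cap Q$ and $g_0$, we obtain
\begin{align*}
\alpha w_0^2|E\cap Q|&\les\int_{E\cap Q}|Ag_0|\,d\mu+\delta^{-d}\mu(Q)\\
&\les u^{\frac1{d-1}}(w_0^2u\delta)^{1/2}(w_0^2\delta)^{1/2}+w_0^2\delta\ \les\ w_0^2\delta\,u^{1-1/s_0}.
\end{align*}
Divide by $w_0^2\delta$ and take the supremum over $Q$. Since $\alpha\les1\leq u$, we find that $\alpha u\les u^{1-1/s_0}$. As $u$ is finite,
$$u\les\alpha^{-s_0}.$$
Now Lemma \ref{lem:L2}, applied to $E$ and $g$, gives $\alpha\mu(E)\les u^{\frac1{d-1}}\mu(E)^{1/2}\|g\|_2$. Therefore
$$\mu(E)\les\alpha^{-2}u^{1-2/s_0}\|g\|_2^2\les\alpha^{-s_0}\|g\|_2^2.$$
The constant does not depend on $E$, and the proposition follows.
\end{proof}

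\section{Proof of Lemma \ref{lem:L2}}\label{sec:L2}
Let $u=u(E)$ and $\lambda=2u^{1/\beta}$. Let $|f|\leq\chi_E$ and write $f_t=f(t,\cdot)$. The adjoint of $A$ with respect to $\mu$ is given by $A^*f=\int w(t)U_t^*f_t\,dt$. By duality, it suffices to show that
\begin{equation}\label{eqn:TT}
\|A^*f\|_2^2=\iint w(t)w(t')\langle U_tU_{t'}^*f_{t'},f_t\rangle\,dt'dt\les\lambda\mu(E).
\end{equation}

\subsection{Nearby times}
The integrand in \eqref{eqn:TT} is $O\big(w(t)^2\|f_t\|_2^2+w(t')^2\|f_{t'}\|_2^2\big)$. So the region $|t-t'|\leq\lambda$ contributes $O(\lambda\mu(E))$. In particular, \eqref{eqn:TT} holds for the part of $f$ with $0\leq t\leq\lambda$. By the triangle inequality for $\|A^*f\|_2$, we may now assume that $f$ is supported in $t\geq\lambda$. By symmetry in $t$ and $t'$, only the region $\lambda\leq t'\leq t-\lambda$ remains.

\subsection{Separated times}
The operator $U_tU_{t'}^*$ is $U_{t-t'}$ with $|\eta|^2$ in place of $\eta$, so its kernel obeys \eqref{eqn:kernel}. The remaining region therefore contributes $O(\int_E\Pi\,d\mu)$, where
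$$\Pi(t,x)=\iint_{\substack{(t',x')\in E\\ \lambda\leq t'\leq t-\lambda}}\Big(\frac{t'}{t(t-t')}\Big)^{\beta}\big(1+\Delta(t-t',x-x')\big)^{-d-1}dx'dt'.$$
We claim that $\Pi\les\lambda$. Fix $(t,x)$; we may assume that $t\geq2\lambda$. Cover $[\lambda,t-\lambda]$ by the intervals
$$J=[\delta,2\delta]\quad\text{and}\quad J=[t-2\delta,t-\delta],$$
where $\delta$ runs through those of the numbers $t/4,t/8,\dots$ which are at least $\lambda/2$. Note that $\delta\geq1$.

Fix one such $J$, and let $R=\dist(t,J)\geq\delta$. For the first type of interval, $t'\simeq\delta$ on $J$ and $R\simeq t$. For the second, $t'\simeq t$ on $J$ and $R=\delta$. In both cases,
$$t-t'\simeq R,\qquad\frac{t'}{t(t-t')}\simeq\frac{\delta}{R^2}\qquad(t'\in J).$$
The last factor in the integrand of $\Pi$ is at most
$$W(t',x')=\big(1+\Delta(t-t',x-x')/\delta\big)^{-d-1}.$$
Tile $J\times\R^d$ by cubes of side length $\delta$. They are admissible, so $E$ fills at most the fraction $u\delta^{-d}$ of each. Since $\Delta$ is Lipschitz, $W$ is comparable to a constant on each cube. Hence, by \eqref{eqn:volume},
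$$\iint_{E\cap(J\times\R^d)}W\les u\delta^{-d}\iint_{J\times\R^d}W\les u\delta^{2-d}R^{d-1}.$$
Thus $J$ contributes to $\Pi$ at most a constant times
$$(\delta/R^2)^\beta\,u\delta^{2-d}R^{d-1}=u\delta^{1-\beta}.$$
Since $\beta>1$, summing over $\delta\geq\lambda/2$ gives $\Pi\les u\lambda^{1-\beta}\les\lambda$. This proves \eqref{eqn:TT}.\qed

\section{Proof of Theorem \ref{thm:max}}\label{sec:max}
\subsection{Lorentz space estimates}
For $k\in\Z$, let $U_t^k$ be the operator with kernel $2^{kd}K_t(2^k\cdot)$, and put
$$A_kg(t,x)=w(t)^{-1}U^k_tg(x)=A[g(2^{-k}\cdot)](t,2^kx).$$
For the proof of Theorem \ref{thm:main} we shall also need, for integers $l\geq0$, the averages
$$A_{k,l}g(t,x)=\frac{\chi_{\{1+|t|\geq2^l\}}}{|B(x,2^{l-k})|}\int_{B(x,2^{l-k})}|A_kg(t,y)|\,dy.$$
Define
$$\G g(x)=\sup_k\|A_kg(\cdot,x)\|_{L^{s,r}(\nu)},\qquad\G_lg(x)=\sup_k\|A_{k,l}g(\cdot,x)\|_{L^{s,r}(\nu)}.$$

\begin{prop}\label{prop:lorentz}
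There is $\epsilon>0$ such that
$$\|\G g\|_s\les\|g\|_{L^{s,r}},\qquad\|\G_lg\|_s\les2^{-\epsilon l}\|g\|_{L^{s,r}}.$$
\end{prop}

\begin{proof}
Give $X=\Z\times\R^{1+d}$ the product of counting measure and $\mu$. Regard $(A_kg)_k$ and $(A_{k,l}g)_k$ as functions on $X$.

Let $|g|\leq\chi_S$ for a set $S$ of finite measure. Choose $\tilde\eta\in C_c^\infty(0,\infty)$ equal to $1$ on $\supp\eta$, and let $\widehat{g_k}=\tilde\eta(2^{-k}a)\widehat g$. Then $A_kg=A_kg_k$ and $\|g_k\|_\infty\les1$. By Proposition \ref{prop:level}, rescaling and Plancherel's theorem,
$$\sum_k\mu\{|A_kg|>\alpha\}\les\alpha^{-s_0}\sum_k\|g_k\|_2^2\les\alpha^{-s_0}|S|.$$
So $g\mapsto(A_kg)_k$ maps $L^{s_0,1}$ to $L^{s_0,\infty}(X)$. By interpolation with \eqref{eqn:infty}, it maps $L^{s,r}$ to $L^{s,r}(X)$, and also $L^{s_1}$ to $L^{s_1}(X)$ for any fixed $s_1\in(s_0,s)$.

Averaging is a contraction on $L^{s_1}$. Hence $g\mapsto(A_{k,l}g)_k$ maps $L^{s_1}$ to $L^{s_1}(X)$ uniformly in $l$. On $L^\infty$ there is a gain. Let $\|g\|_\infty\leq1$ and $\delta=2^l\leq1+|t|$. Lemma \ref{lem:local} at $z_0=(t,x)$ and the Cauchy--Schwarz inequality give
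$$A_{0,l}g(t,x)\les w(t)^{-1}\delta^{-d/2}\|U_tg_0\|_2+\delta^{-d}\les\delta^{-\beta}.$$
By rescaling, the same bound holds for every $k$. Interpolating again, we see that $g\mapsto(A_{k,l}g)_k$ maps $L^{s,r}$ to $L^{s,r}(X)$ with norm $O(2^{-\epsilon l})$, where $\epsilon=\beta(1-s_1/s)$.

It remains to observe that every function $F$ on $X$ satisfies
$$\sum_k\int\|F(k,\cdot,x)\|_{L^{s,r}(\nu)}^sdx\les\|F\|_{L^{s,r}(X)}^s.$$
Indeed, if $n_{k,x}(\alpha)=\nu\{t:|F(k,t,x)|>\alpha\}$, then
$$\|F(k,\cdot,x)\|_{L^{s,r}(\nu)}^r\simeq\int_0^\infty\alpha^{r-1}n_{k,x}(\alpha)^{r/s}d\alpha.$$
Take the $L^{s/r}(\Z\times\R^d)$ norm and use Minkowski's inequality, which applies because $r\leq s$.
\end{proof}

We record three facts about multipliers. First, H\"older's inequality for Lorentz spaces gives
\begin{equation}\label{eqn:holder}
\Big|\int\kappa(t)U_t^kg(x)\,dt\Big|=\Big|\int\frac{\kappa(t)}{w(t)}A_kg(t,x)\,d\nu(t)\Big|\les\|\kappa\|_*\,\G g(x).
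\end{equation}
Second, $1/w\in L^{s,1}(\nu)$ because $s>s_0>d/\beta$. So
\begin{equation}\label{eqn:L1}
\int|\kappa(t)|\,dt=\int\frac{|\kappa|}{w}\,\frac1w\,d\nu\les\|\kappa\|_*.
\end{equation}
By Fourier inversion, if $\kappa=\widehat h/2\pi\in L^1(\R)$, then $\int\kappa(t)U_t^kdt$ has the multiplier $(h\eta)(2^{-k}a(\xi))$.

Third, the identity $(T_mf*g)(0)=(f*T_mg)(0)$ and duality show that
\begin{equation}\label{eqn:dual}
\|T_m\|_{L^p\to L^{p,q}}\simeq\|T_m\|_{L^{s,r}\to L^s}.
\end{equation}
On the right it suffices to test on bounded functions of compact support.

\subsection{The lower bound}
\begin{lem}\label{lem:lower}
For every $\phi\in C_c^\infty(0,\infty)$,
$$\sup_{\tau>0}\|\ft[m(\tau\cdot)\phi]\|_*\les\|T_m\|_{L^p\to L^{p,q}}.$$
\end{lem}

\begin{proof}
The right side is unchanged when $m$ is dilated, so we may take $\tau=1$. Choose $\eta=1$ on $\supp\phi$, and define a Schwartz function $f$ by $\widehat f=\phi(a)a^{1-d}$. In polar coordinates,
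$$A(T_mf)(t,0)=(2\pi)^{-d}\sigma(\Sigma)\,w(t)^{-1}\ft[m\phi](-t).$$
The map $h\mapsto Ah(\cdot,0)$ is bounded from $L^\infty$ to $L^\infty(\nu)$ by \eqref{eqn:infty}. It is bounded from $L^1$ to $L^1(\nu)$ because, by \eqref{eqn:kernel},
$$\int w(t)^{-1}|K_t(y)|\,d\nu(t)\les\int(1+\Delta(t,y))^{-2}dt\les1$$
uniformly in $y$. So it maps $L^{p,q}$ to $L^{p,q}(\nu)$, and $\|\ft[m\phi]\|_*\les\|T_mf\|_{L^{p,q}}$.
\end{proof}

This proof uses only that $m$ is locally integrable, and by \eqref{eqn:L1} the left side of the lemma controls $\|m\|_\infty$ when $\phi\neq0$. Thus nothing was lost by assuming $m$ bounded.

\subsection{Proof of Theorem \ref{thm:max}}
Lemma \ref{lem:lower}, with $\phi=1$ on $\supp m$, and \eqref{eqn:dual} give
$$\|\widehat m\|_*\les\|T_m\|_{L^p\to L^{p,q}}\les\|M_m\|_{L^{s,r}\to L^s}.$$
Conversely, suppose that $\|\widehat m\|_*<\infty$. Choose $\eta=1$ on $\tau\supp m$ for all $1\leq\tau\leq2$. For such $\tau$ and $k\in\Z$,
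$$T_{m(\cdot/(2^k\tau))}g=\frac1{2\pi}\int\tau\widehat m(\tau t)\,U_t^kg\,dt,\qquad\|\tau\widehat m(\tau\cdot)\|_*\simeq\|\widehat m\|_*.$$
By \eqref{eqn:holder}, $M_mg\les\|\widehat m\|_*\,\G g$ pointwise. Proposition \ref{prop:lorentz} finishes the proof.\qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}
\subsection{Reduction to a dyadic sum}
In view of Lemma \ref{lem:lower}, only the upper bound remains. Assume that
$$\Lambda=\sup_{\tau>0}\|\ft[m(\tau\cdot)\phi]\|_*<\infty.$$
Take $\eta=\overline\phi$, and set
$$\kappa_k=\frac1{2\pi}\ft[m(2^k\cdot)\phi],\qquad T_k=\int\kappa_k(t)U_t^k\,dt,\qquad T=\sum_{|k|\leq n}T_k.$$
Then $T_k$ has the multiplier $m(a)|\phi(2^{-k}a)|^2$. We shall prove that, for bounded $g$ of compact support and uniformly in $n$,
\begin{equation}\label{eqn:goal}
\|Tg\|_s\les\Lambda\|g\|_{L^{s,r}}.
\end{equation}

This suffices. Indeed, $\Lambda$ is the same for $m(\tau\cdot)$ as for $m$. Apply \eqref{eqn:goal} to $m(\tau\cdot)$, rescale, and integrate over $1\leq\tau\leq2$. We obtain the same bound for $T_{m_n}$, where
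$$m_n(\rho)=m(\rho)\int_1^2\sum_{|k|\leq n}\Big|\phi\Big(\frac{\rho}{2^k\tau}\Big)\Big|^2\frac{d\tau}{\tau}.$$
As $n\to\infty$, $m_n$ converges boundedly to $cm$, with $c=\int_0^\infty|\phi(\rho)|^2d\rho/\rho>0$. So $T_{m_n}g\to cT_mg$ in $L^2$. Fatou's lemma and \eqref{eqn:dual} then give the theorem.

\subsection{Combining the frequencies}
\begin{lem}\label{lem:sharp}
Pointwise on $\R^d$,
$$(Tg)^\#\les\Lambda\Big(\M(\G g)+\big(\M|g|^2\big)^{1/2}+\sum_{l\geq0}\G_lg\Big).$$
\end{lem}

Since $Tg\in L^2$, the estimate \eqref{eqn:goal} follows from this lemma, the Fefferman--Stein inequality and Proposition \ref{prop:lorentz}. For the middle term we use the maximal theorem on $L^{s/2}$ and the bound $\|g\|_s\les\|g\|_{L^{s,r}}$, valid for $r\leq s$.

\begin{proof}[Proof of Lemma \ref{lem:sharp}]
Fix $x$ and $B=B(x,2^L)$. With all sums restricted to $|k|\leq n$, write
$$T=\sum_{k<-L}T_k+T^{sh}+T^{lg},\qquad T^{sh}=\sum_{k\geq-L}\int_{1+|t|<2^{k+L}}\kappa_k(t)U_t^k\,dt,$$
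where $T^{lg}$ is the corresponding sum of integrals over $1+|t|\geq2^{k+L}$. We bound the oscillation on $B$ of the first term, and the averages over $B$ of the other two.

\emph{Low frequencies.} We have $T_kg=2^{kd}\zeta(2^k\cdot)*T_kg$, where $\zeta$ is a Schwartz function with $\widehat\zeta=1$ on the support of $\eta\circ a$. Also $|T_kg|\les\Lambda\G g$ by \eqref{eqn:holder}. If $k<-L$ and $y\in B$, then $|y-x|\leq2^{-k}$, and therefore
$$|\nabla T_kg(y)|\les2^k\Lambda\,\M(\G g)(x).$$
Since $\sum_{k<-L}2^{k+L}\leq1$, the function $\sum_{k<-L}T_kg$ varies on $B$ by $O(\Lambda\M(\G g)(x))$.

\emph{The short range part.} By \eqref{eqn:L1}, the multiplier of $T^{sh}$ is bounded by a constant times $\Lambda\sum_k|\eta(2^{-k}a)|\les\Lambda$. So $T^{sh}$ has norm $O(\Lambda)$ on $L^2$. For a large constant $C\geq1$, the conditions $|y|\geq C2^L$ and $|t|\leq2^{k+L}$ imply $\Delta(t,2^ky)\geq2^k|y|/2$. By \eqref{eqn:kernel} and \eqref{eqn:L1}, the kernel of $T^{sh}$ at such $y$ is at most a constant times
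$$\Lambda\sum_{k\geq-L}2^{kd}(2^k|y|)^{-d-1}\les\Lambda2^L|y|^{-d-1}.$$
Let $B^*=B(x,2C2^L)$. We use the $L^2$ bound for $g\chi_{B^*}$ and the kernel bound for the rest of $g$, and obtain
$$\frac1{|B|}\int_B|T^{sh}g|\les\Lambda\big(\M|g|^2(x)\big)^{1/2}+\Lambda\M g(x)\les\Lambda\big(\M|g|^2(x)\big)^{1/2}.$$

\emph{The long range part.} Put $l=k+L$, so that $B=B(x,2^{l-k})$. By the definition of $A_{k,l}$ and H\"older's inequality,
\[
\frac1{|B|}\int_B|T^{lg}g|\leq\sum_{k\geq-L}\int\frac{|\kappa_k(t)|}{w(t)}A_{k,k+L}g(t,x)\,d\nu(t)\les\Lambda\sum_{l\geq0}\G_lg(x).\qedhere
\]
\end{proof}

\end{document}
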